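\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}_R}
\newcommand{\tEn}{\tilde{\mathcal{E}}_R}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Pekar Functional on a Ball via Convexity]
{Uniqueness and Coercivity for the Pekar Functional on a Ball via Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feliciangeli and Seiringer showed that the Pekar functional on a ball in $\R^3$
has a unique minimizer up to a phase, and that the excess energy controls the
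squared $H^1$-distance to it. We give a short proof of both results, with no
shooting argument and no analysis of the Hessian. It rests on a change of
variables that makes the radial problem strongly convex.
\end{abstract}

\maketitle

\section{The Problem and the Main Results}

At strong coupling, the ground state energy of the Fr\"ohlich polaron is given to
leading order by the minimum of the Pekar functional \cite{DV,LT}. Frank and
Seiringer \cite{FrS} computed the next order for a confined polaron, assuming that
the Pekar minimizer is unique and that the energy grows quadratically away from it.
For balls, these assumptions were verified by Feliciangeli and Seiringer \cite{FeS}.
The purpose of this note is to give a simpler proof of their result.

Fix $R>0$ and write $B_R=\{x\in\R^3:|x|<R\}$. On the set $\cS$ of complex-valued
$\phi\in H^1_0(B_R)$ with $\|\phi\|_2=1$, consider the functional
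\begin{equation}
\En(\phi)=\int_{B_R}|\nabla\phi|^2\,dx
-\int_{B_R}\int_{B_R}G(x,y)|\phi(x)|^2|\phi(y)|^2\,dx\,dy ,
\end{equation}
and let $E_R=\inf_{\cS}\En$. Here $G\ge0$ is $4\pi$ times the Dirichlet Green's
function of the ball:
\begin{equation}
G(x,y)=\frac1{|x-y|}-H(x,y),\qquad
H(x,y)=\Big(R^2-2x\cdot y+\frac{|x|^2|y|^2}{R^2}\Big)^{-1/2}.
\end{equation}
We shall prove the two main theorems of \cite{FeS}.

\begin{theo}\label{thm1}
For every $R>0$ the infimum $E_R$ is attained at a function
$\phi_R\in\cS\cap C^\infty(B_R)$ that is strictly positive, radial and decreasing.
The minimizers are exactly the functions $e^{i\theta}\phi_R$, $\theta\in[0,2\pi)$.
\end{theo}

\begin{theo}\label{thm2}
For every $R>0$ there is a constant $K_R>0$ such that all $\phi\in\cS$ satisfy
\begin{equation}
\En(\phi)\ge E_R+K_R\min_{\theta\in[0,2\pi)}
\int_{B_R}|\nabla(e^{i\theta}\phi_R-\phi)|^2\,dx .
\end{equation}
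\end{theo}

The proof in \cite{FeS} builds on the work of Lieb \cite{Lieb} and Lenzmann
\cite{Len} on $\R^3$. It obtains radial symmetry from the equality case of
Talenti's inequality, and uniqueness by comparing solutions of a nonlinear radial
equation. The kernel of the Hessian is then determined in each angular momentum
sector, by ODE and Perron--Frobenius arguments, and compactness turns the resulting
local bound into a global one. Guo, Wang and Yi \cite{GWY} take a similar route to
symmetry and uniqueness for a Choquard equation on a ball. For general Choquard
equations on the whole space, uniqueness and non-degeneracy were recently obtained
through a study of the linearized operator \cite{FLZ} (see also \cite{XZZ}).

None of these steps is needed here. We describe a radial function by its mass per
unit radius $p$, regarded as a function of the enclosed mass $m\in(0,1)$. Up to a
constant, the energy becomes
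\[
\frac14\int_0^1p'(m)^2\,dm-2\int_0^1m\Big(\int_0^m\frac{dt}{p(t)}\Big)^{-1}dm .
\]
Since harmonic means are concave, this is a \emph{strongly convex} functional of
$p$. To reduce to radial functions, we show that the energy gained by rearrangement
controls the change in the second moment of the density. This requires only the
classical rearrangement inequalities, without their equality cases.

Several ingredients have precedents. Benguria and Loss \cite{BL} used the enclosed
mass as independent variable in connection with one-dimensional Lieb--Thirring
inequalities, and in statistics $p$ is known as the density-quantile function
\cite{Par}. Splitting off a quadratic kernel before applying the Riesz inequality,
as in Proposition~\ref{rearr}, is an idea of Yan and Yao \cite[Lemma~2.1]{YY}.
Controlling the distance to a radially decreasing profile by a second moment is
familiar from the stability theory of vortices \cite{MP}. To our knowledge, the
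convexity of the Pekar functional in $p$ has not been observed before.

\begin{rem}\label{other}
It is noted in \cite{FeS} that both theorems also hold for the functional $\tEn$
obtained on replacing $G(x,y)$ by $|x-y|^{-1}$. We recover this in
Appendix~\ref{app}, which is not needed for the rest of the paper.
\end{rem}

\section{Existence and First Properties of Minimizers}

Functions on $B_R$ are extended by zero, and radial functions are also viewed as
functions of $r=|x|$. For $\phi\in\cS$ we write
\[
\rho=|\phi|^2,\qquad T(\phi)=\|\nabla\phi\|_2^2,\qquad \delta(\phi)=\En(\phi)-E_R .
\]
For real $\sigma\in L^2(B_R)$ let
$D(\sigma)=\iint G(x,y)\sigma(x)\sigma(y)\,dx\,dy$, and define $\tilde D(\sigma)$
in the same way with the kernel $|x-y|^{-1}$. Both kernels are square integrable on
$B_R\times B_R$, so $D$ and $\tilde D$ are bounded quadratic forms on $L^2(B_R)$.

The Cauchy--Schwarz and Hardy inequalities give
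\begin{equation}\label{hardy}
\int\frac{\rho(y)}{|x-y|}\,dy\le2\sqrt{T(\phi)}\qquad\text{for all }x,
\end{equation}
and therefore
\begin{equation}\label{lower}
\En(\phi)\ge\tEn(\phi)\ge T(\phi)-2\sqrt{T(\phi)}\ge\tfrac12T(\phi)-2 .
\end{equation}
Existence of a minimizer now follows in the usual way. A minimizing sequence is
bounded in $H^1_0(B_R)$, so a subsequence converges weakly in $H^1_0(B_R)$ and
strongly in $L^4(B_R)$. The densities then converge in $L^2(B_R)$. Hence the
normalization and $D$ pass to the limit, while $T$ is weakly lower semicontinuous.

Let $f^*$ be the symmetric decreasing rearrangement of $|f|$. It has the same
$L^q$-norms as $f$, and $(\phi^*)^2=\rho^*$. We use the following three classical
facts, valid for all $\phi\in\cS$.
\begin{itemize}
\item \emph{P\'olya--Szeg\H o} \cite[Thm.~7.8 and Lem.~7.17]{LL}:
$\phi^*\in\cS$ and $T(\phi^*)\le T(\phi)$.
\item \emph{Riesz} \cite[Thm.~3.7]{LL}: if $k\ge0$ is non-increasing on
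$(0,\infty)$, then $\iint k(|x-y|)\rho(x)\rho(y)\,dx\,dy$ does not decrease when
$\rho$ is replaced by $\rho^*$.
\item \emph{Hardy--Littlewood} \cite[Thm.~3.4]{LL}: $\int f\rho\le\int f^*\rho^*$
for $f\ge0$.
\end{itemize}
If $g$ is bounded, radial and non-decreasing on $B_R$, the last inequality with
$f=\sup g-g$ on $B_R$ gives
\begin{equation}\label{HL}
\int g\,(\rho-\rho^*)\,dx\ge0 .
\end{equation}

\begin{prop}\label{rearr}
For every $\phi\in\cS$,
\begin{equation}
\En(\phi)-\En(\phi^*)\ge\frac1{8R^3}\int|x|^2(\rho-\rho^*)\,dx\ge0 .
\end{equation}
\end{prop}

\begin{proof}
The second inequality is a case of \eqref{HL}. For the first, let
$b=\int x\rho\,dx$, so that
\[
\iint|x-y|^2\rho(x)\rho(y)\,dx\,dy=2\int|x|^2\rho\,dx-2|b|^2 .
\]
The function $k(t)=t^{-1}+t^2/(16R^3)$ decreases on $(0,2R]$. Extending it by zero
and applying the Riesz inequality, we get
\begin{equation}\label{riesz}
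\tilde D(\rho^*)-\tilde D(\rho)\ge
\frac1{8R^3}\Big(\int|x|^2(\rho-\rho^*)\,dx-|b|^2\Big).
\end{equation}

The image charge term $H$ pays for $|b|^2$. Indeed, the generating function of the
Legendre polynomials gives
\[
H(x,y)=\frac1R+\frac{x\cdot y}{R^3}
+\sum_{l\ge2}\frac{|x|^l|y|^l}{R^{2l+1}}\,P_l\Big(\frac{x\cdot y}{|x||y|}\Big).
\]
By the addition formula
$P_l(\omega\cdot\omega')=\frac{4\pi}{2l+1}\sum_nY_{ln}(\omega)\overline{Y_{ln}(\omega')}$,
every term is a positive semidefinite kernel, and all but the first annihilate
radial functions. Hence
\begin{equation}\label{image}
\iint H(x,y)\rho(x)\rho(y)\,dx\,dy\ge\frac1R+\frac{|b|^2}{R^3},
\end{equation}
and the left side equals $1/R$ if $\rho$ is radial. (Integrate first over
$B_s\times B_s$ with $s<R$, where the series converges uniformly, and then let
$s\uparrow R$, using $H>0$.) Together, \eqref{riesz} and \eqref{image} yield
\[
D(\rho^*)-D(\rho)\ge\frac1{8R^3}\int|x|^2(\rho-\rho^*)\,dx+\frac{7|b|^2}{8R^3}.
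\]
Since $T(\phi^*)\le T(\phi)$, the claim follows.
\end{proof}

In particular, the rearrangement of a minimizer is a minimizer. From now on we fix
a minimizer $\phi_R$ with $\phi_R=\phi_R^*$ and put $\rho_R=\phi_R^2$. The letters
$c$ and $C$ stand for positive constants that depend only on $R$ and $\phi_R$. The
Euler--Lagrange equation reads $L\phi_R=0$, where
\begin{equation}
L=-\Delta-U,\qquad U=2V+e,\qquad V(x)=\int G(x,y)\rho_R(y)\,dy,
\end{equation}
with Dirichlet boundary conditions and a Lagrange multiplier $e\in\R$. The
potential $U$ is radial, and it is bounded by \eqref{hardy}.

Recall that the substitution $u(r)=\sqrt{4\pi}\,r\phi(r)$ maps the radial functions
in $H^1_0(B_R)$ bijectively onto $H^1_0(0,R)$, with
\begin{equation}\label{oned}
\|\phi\|_2^2=\int_0^R|u|^2\,dr,\qquad \|\nabla\phi\|_2^2=\int_0^R|u'|^2\,dr .
\end{equation}

\begin{lem}\label{reg}
On $B_R$, the function $\phi_R$ is bounded, smooth, strictly positive and strictly
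decreasing in $r$. Moreover $|\phi_R'(r)|\le Cr$ and $\phi_R'(R)\ne0$.
\end{lem}

\begin{proof}
The function $u=\sqrt{4\pi}\,r\phi_R$ solves $-u''=Uu$, so $u\in C^1([0,R])$. As
$u(0)=0$, it follows that $\phi_R$ is bounded. Integrating $(ru'-u)'=-rUu$, we find
$r^2\phi_R'(r)=-\int_0^rs^2U\phi_R\,ds$, whence $|\phi_R'(r)|\le Cr$. A non-trivial
solution of $-u''=Uu$ has no double zero. Since $u\ge0$, this shows that $u>0$ on
$(0,R)$ and $u'(R)\ne0$. Smoothness follows from interior elliptic regularity for
the bounded solution $(\phi_R,U)$ of
\[
-\Delta\phi_R=U\phi_R,\qquad-\Delta U=8\pi\phi_R^2 .
\]
Finally, if $\phi_R$ were constant on an annulus, the first equation would force
$U=0$ there, contradicting the second.
\end{proof}

The next lemma reduces the problem from wave functions to densities, and from
densities to their rearrangements.

\begin{lem}\label{reduce}
Let $\phi\in\cS$ with $\langle\phi_R,\phi\rangle\ge0$. Then
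\begin{align}
\|\nabla(\phi-\phi_R)\|_2^2&\le C\big(\delta(\phi)+D(\rho-\rho_R)\big),\label{red1}\\
\|\rho-\rho_R\|_2^2&\le\|\rho^*-\rho_R\|_2^2+C\delta(\phi).\label{red2}
\end{align}
\end{lem}

\begin{proof}
We expand $D(\rho)=D(\rho_R)+2\int V(\rho-\rho_R)+D(\rho-\rho_R)$. Since
$\int\rho=\int\rho_R$ and $L\phi_R=0$, this gives
\[
\delta(\phi)+D(\rho-\rho_R)=\langle\phi,L\phi\rangle
=\|\nabla(\phi-\phi_R)\|_2^2-\int U|\phi-\phi_R|^2\,dx .
\]
The Schr\"odinger operator $L$ has compact resolvent and the positive eigenfunction
$\phi_R$. Thus $0$ is its lowest eigenvalue and is simple. If $\kappa>0$ is the next
eigenvalue and $\alpha=\langle\phi_R,\phi\rangle\in[0,1]$, then
\[
\langle\phi,L\phi\rangle\ge\kappa(1-\alpha^2)\ge\kappa(1-\alpha)
=\tfrac\kappa2\|\phi-\phi_R\|_2^2 .
\]
This proves \eqref{red1} with $C=1+2\|U\|_\infty/\kappa$.

By Lemma~\ref{reg} there is an $A>0$ such that $g=\rho_R+A|x|^2$ is non-decreasing
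in $r$. Using $\|\rho\|_2=\|\rho^*\|_2$ and then \eqref{HL}, we obtain
\begin{equation}\label{moment}
\|\rho-\rho_R\|_2^2-\|\rho^*-\rho_R\|_2^2
=2\int\rho_R(\rho^*-\rho)\,dx\le2A\int|x|^2(\rho-\rho^*)\,dx .
\end{equation}
By Proposition~\ref{rearr} and $\En(\phi^*)\ge E_R$, the right side is at most
$16AR^3\delta(\phi)$.
\end{proof}

\section{Convexity and Uniqueness of Minimizers}

Let $\cR$ be the set of radial $\phi\in\cS$ for which there is an $a\in(0,R]$ with
$\phi>0$ for $0<r<a$ and $\phi=0$ for $r\ge a$. It contains $\phi^*$ for every
$\phi\in\cS$. For $\phi\in\cR$, with $u$ as in \eqref{oned}, the enclosed mass
\[
M(r)=\int_{B_r}\rho\,dx=\int_0^ru^2\,ds
\]
is a $C^1$-diffeomorphism from $(0,a)$ onto $(0,1)$. We define the \emph{profile}
$p:[0,1]\to[0,\infty)$ of $\phi$ by
\begin{equation}\label{profile}
p(M(r))=M'(r),\qquad0\le r\le R .
\end{equation}
For $r\ge a$ this just says that $p(1)=0$. We also set
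\[
X_p(m)=\int_0^m\frac{dt}{p(t)},\qquad
\cP=\big\{p\in H^1_0(0,1):\ p>0\text{ on }(0,1),\ X_p(1)\le R\big\}.
\]

\begin{lem}\label{change}
The map $\phi\mapsto p$ is a bijection from $\cR$ onto $\cP$. The function $X_p$ is
the inverse of $M:[0,a]\to[0,1]$, and
\begin{equation}\label{F}
\En(\phi)=F(p):=\frac14\int_0^1p'(m)^2\,dm-2\int_0^1\frac{m}{X_p(m)}\,dm+\frac1R .
\end{equation}
\end{lem}

\begin{proof}
Let $\phi\in\cR$. The function $p=u^2\circ M^{-1}$ is continuous on $[0,1]$ and
vanishes at both endpoints. On $(0,1)$ it is positive and locally absolutely
continuous. By \eqref{profile} we have $(M^{-1})'=1/p$. Hence $M^{-1}=X_p$ and
$X_p(1)=a\le R$; in particular, $p$ determines $\phi$. Differentiating $p(M)=u^2$
gives $p'(M)=2u'/u$ a.e.\ on $(0,a)$. Since $dm=u^2\,dr$,
\begin{equation}\label{kin}
\frac14\int_0^1p'(m)^2\,dm=\int_0^au'(r)^2\,dr .
\end{equation}
The right side equals $T(\phi)$, so $p\in\cP$. By Newton's theorem
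\cite[Thm.~9.7]{LL}, the spherical average of $|x-y|^{-1}$ is $1/\max\{|x|,|y|\}$.
Therefore
\[
D(\rho)+\frac1R=\tilde D(\rho)=2\int_0^a\frac{M(r)M'(r)}r\,dr
=2\int_0^1\frac m{X_p(m)}\,dm ,
\]
which proves \eqref{F}.

Conversely, let $p\in\cP$. Put $a=X_p(1)$ and $M=X_p^{-1}$, and define
$u=\sqrt{p\circ M}$ on $[0,a]$ and $u=0$ on $[a,R]$. Then $u$ is continuous with
$u(0)=0$. On $(0,a)$ it is positive and locally absolutely continuous, and
$u^2=M'$. Thus $\int u^2=1$ and \eqref{kin} holds, so $u\in H^1_0(0,R)$. The
corresponding $\phi$ lies in $\cR$ and has profile $p$.
\end{proof}

We write $M_R$ and $p_R$ for the enclosed mass and the profile of $\phi_R$. The
following is the key step.

\begin{prop}\label{convex}
If $\phi\in\cR$ has profile $p$, then
\begin{equation}
\delta(\phi)\ge\frac18\int_0^1(p'-p_R')^2\,dm .
\end{equation}
\end{prop}

\begin{proof}
The set $\cP$ is convex because $t\mapsto1/t$ is convex on $(0,\infty)$. By the
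Cauchy--Schwarz inequality,
\[
\frac1{X_p(m)}=\min\Big\{\int_0^mp\,w^2\,dt:\ w\ge0,\ \int_0^mw\,dt=1\Big\},
\]
the minimum being attained when $w$ is proportional to $1/p$. As a minimum of
linear functions of $p$, this is concave in $p$. The second term in \eqref{F},
including its sign, is therefore convex. Lemma~\ref{change} and the parallelogram
identity for the first term now give
\[
E_R\le F\Big(\frac{p+p_R}2\Big)
\le\frac{F(p)+F(p_R)}2-\frac1{16}\int_0^1(p'-p_R')^2\,dm .
\]
Since $F(p_R)=E_R$ and $F(p)=E_R+\delta(\phi)$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{reg}, $\phi_R$ has the stated properties. Let $\phi$ be any
minimizer, multiplied by a phase so that $\langle\phi_R,\phi\rangle\ge0$. Then
$\phi^*$ is a minimizer in $\cR$. By Proposition~\ref{convex} its profile is $p_R$,
so $\phi^*=\phi_R$. Now \eqref{red2} gives $\rho=\rho_R$, and \eqref{red1} gives
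$\phi=\phi_R$.
\end{proof}

\begin{rem}
The proofs of Lemma~\ref{change} and Proposition~\ref{convex} also work for
$R=\infty$, with the condition $X_p(1)\le R$ replaced by $X_p(m)<\infty$ for $m<1$.
They show that there is at most one symmetric decreasing minimizer on $\R^3$, a
result of Lieb \cite{Lieb}.
\end{rem}

\section{Proof of the Coercivity Estimate}

It remains to pass from profiles back to densities. This amounts to a stability
estimate for the first order equation \eqref{profile}.

\begin{lem}\label{back}
If $\phi\in\cS$ and $\phi=\phi^*$, then $D(\rho-\rho_R)\le C\delta(\phi)$.
\end{lem}

\begin{proof}
Let $\eta=\|p'-p_R'\|_{L^2(0,1)}$. Then $\eta^2\le8\delta(\phi)$ by
Proposition~\ref{convex}, and $|p(m)-p_R(m)|\le\eta\sqrt m$ by the Cauchy--Schwarz
inequality. The solution $v\in H^1_0(B_R)$ of $-\Delta v=4\pi(\rho-\rho_R)$ is
radial, with $v'=-(M-M_R)/r^2$. Hence
\[
D(\rho-\rho_R)=\frac1{4\pi}\|\nabla v\|_2^2
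=\int_0^R\frac{(M(r)-M_R(r))^2}{r^2}\,dr ,
\]
and it suffices to show that $|M(r)-M_R(r)|\le C\eta r$.

Since $\rho$ is non-increasing, so is $M(r)/r^3$. In particular $M(r)\ge(r/R)^3$.
The same holds for $M_R$, and $M_R(r)\le Cr^3$ because $\rho_R$ is bounded. With
$X=X_{p_R}=M_R^{-1}$, we conclude that
\begin{equation}\label{sizes}
c\,m^{1/3}\le X(m)\le R\,m^{1/3},\qquad M_R(r)\le CM(r).
\end{equation}
Consider the function
\[
y(r)=\int_{M_R(r)}^{M(r)}\frac{dm}{X(m)^2}.
\]
It is continuous on $[0,R]$ and $C^1$ on $(0,R]$, with $y(0)=0$. By
\eqref{profile},
\[
y'=\frac{p(M)-p_R(M)}{X(M)^2}+\big[h(M)-h(M_R)\big],
\qquad h:=\frac{p_R}{X^2}=4\pi\,\rho_R\circ X .
\]
The function $h$ is decreasing, so the bracket has the sign opposite to that of
$y$. Consequently
\[
|y|'\le\frac{|p(M)-p_R(M)|}{X(M)^2}\le C\eta\,M^{-1/6}\qquad\text{a.e.}
\]
We integrate, using $M(s)\ge(s/r)^3M(r)$ for $s\le r$, and obtain
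$|y(r)|\le C\eta\,r\,M(r)^{-1/6}$. By \eqref{sizes}, $X(m)^2\le CM(r)^{2/3}$ for
all $m$ between $M_R(r)$ and $M(r)$. Therefore
\[
|M(r)-M_R(r)|\le CM(r)^{2/3}|y(r)|\le C\eta\,r\,M(r)^{1/2}\le C\eta\,r .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Since $\En$ does not see constant phases, it is enough to prove that
\begin{equation}\label{goal}
\|\nabla(\phi-\phi_R)\|_2^2\le C\delta(\phi)
\qquad\text{for all $\phi\in\cS$ with $\langle\phi_R,\phi\rangle\ge0$.}
\end{equation}
By \eqref{lower} we have $T(\phi)\le C(1+\delta(\phi))$, which settles the case
$\delta(\phi)\ge1$. Assume from now on that $\delta(\phi)\le1$. By
Proposition~\ref{rearr}, $\delta(\phi^*)\le\delta(\phi)\le1$, and so
$T(\phi^*)\le C$.

\textit{Step 1.} Lemma~\ref{back} and \eqref{red1}, both applied to $\phi^*$, give
$\|\nabla(\phi^*-\phi_R)\|_2^2\le C\delta(\phi^*)$. By the H\"older and Sobolev
inequalities,
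\begin{equation}\label{step1}
\|\rho^*-\rho_R\|_2^2\le\|\phi^*+\phi_R\|_4^2\,\|\phi^*-\phi_R\|_4^2
\le C\delta(\phi^*).
\end{equation}

\textit{Step 2.} From \eqref{red2} and \eqref{step1} we get
\[
D(\rho-\rho_R)\le C\|\rho-\rho_R\|_2^2\le C\delta(\phi).
\]
Inserting this into \eqref{red1}, now for $\phi$ itself, proves \eqref{goal}.
\end{proof}

\begin{rem}
Non-degeneracy of the Hessian, from which Theorem~\ref{thm2} is deduced in
\cite{FeS}, is here a corollary. Let $f\in H^1_0(B_R)$ be orthogonal to $\phi_R$,
and apply \eqref{goal} to
$\phi_\varepsilon=(\phi_R+\varepsilon f)/\|\phi_R+\varepsilon f\|_2$. It follows
that the coefficient of $\varepsilon^2$ in $\En(\phi_\varepsilon)$ is at least
$c\|\nabla f\|_2^2$.
\end{rem}

\appendix

\section{The Functional with the Full Coulomb Kernel}\label{app}

Here we prove the assertion of Remark~\ref{other}. On radial functions,
$\tEn=\En-1/R$. Given $\phi\in\cS$, let $b=\int x\rho\,dx$ as before. The density
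$\rho_b=\rho(\cdot+b)$ vanishes outside $B_{2R}$ and has rearrangement $\rho^*$.
By \eqref{riesz}, the P\'olya--Szeg\H o inequality and \eqref{HL} on $B_{2R}$,
\[
\tEn(\phi)-\tEn(\phi^*)\ge\frac1{8R^3}\int|x|^2(\rho_b-\rho^*)\,dx\ge0 .
\]
Hence $\phi_R$ minimizes $\tEn$, and
$\tilde\delta(\phi):=\tEn(\phi)-\tEn(\phi_R)\ge\delta(\phi^*)$. Both theorems for
$\tEn$ follow once \eqref{goal} is shown with $\tilde\delta$ in place of $\delta$.
So let $\langle\phi_R,\phi\rangle\ge0$. By \eqref{lower} we may again assume
$\tilde\delta(\phi)\le1$.

The function $\rho_R+A|x|^2$ is non-decreasing in $r$ on all of $B_{2R}$, so
\eqref{moment} holds with $\rho_b$ in place of $\rho$. Together with
\eqref{step1}, this yields
\begin{equation}\label{A1}
\|\rho-\rho_R(\cdot-b)\|_{L^2(\R^3)}^2\le C\tilde\delta(\phi).
\end{equation}
The Coulomb potential of $\rho_R$ equals $V+1/R$ on $B_R$. The proof of
\eqref{red1} therefore applies to $\tilde\delta$ and $\tilde D$, with the same
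operator $L$. Since $\rho_R$ is Lipschitz on $\R^3$, we deduce from \eqref{A1} that
\begin{equation}\label{A2}
\|\nabla(\phi-\phi_R)\|_2^2\le C\big(\tilde\delta(\phi)+|b|^2\big).
\end{equation}

It remains to show that $|b|^2\le C\tilde\delta(\phi)$. If this fails, there are
$\phi_n$ as above, with densities $\rho_n$ and centers of mass $b_n\ne0$, such that
$\tilde\delta(\phi_n)/|b_n|^2\to0$. In particular $\tilde\delta(\phi_n)\to0$. As
$\rho_n$ vanishes outside $B_R$ and $\rho_R>0$ in $B_R$, \eqref{A1} forces
$b_n\to0$. By \eqref{A2}, we can pass to a subsequence along which
$b_n/|b_n|\to\omega$ and $f_n=(\phi_n-\phi_R)/|b_n|$ converges weakly to some $f$
in $H^1_0(B_R)$. Then
\[
\frac{\rho_n-\rho_R}{|b_n|}=2\phi_R\re f_n+|b_n||f_n|^2
\longrightarrow2\phi_R\re f\qquad\text{in }L^2(B_R).
\]
By \eqref{A1}, the left side also converges to
$-\omega\cdot\nabla\rho_R=-2\phi_R\,\omega\cdot\nabla\phi_R$. Hence
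$\omega\cdot\nabla\phi_R=-\re f$ belongs to $H^1_0(B_R)$. This is impossible,
because $\phi_R'(R)\ne0$ by Lemma~\ref{reg}.\qed

\end{document}
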